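\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Uniform susceptibility of nearly critical three-dimensional
antiferromagnets to three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the quantum critical point of a three-dimensional array of spin
ladders or dimers the uniform susceptibility is proportional to $T^2$.
We calculate the amplitude through second order in the running
coupling $\alpha\sim1/\ln(1/T)$, for any number $N\ge2$ of
order-parameter components. The main step is a closed-form evaluation
of the three-loop diagram in a field. The mean-field amplitude has no
$1/N$ correction, but it is approached through a universal series in
$\sqrt\alpha$, of which we obtain four terms. We also find the
susceptibility at the N\'eel temperature of a nearly critical ordered
system through order $\alpha^2$. As $T_N\to0$ the ratio
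$\chi(T_N)/\chi(0)$ of a Heisenberg magnet tends to $6/5$, and the
slope of $\chi(T)$ changes by a factor of six across the transition.
\end{abstract}

\maketitle

Three space dimensions are the marginal case for the quantum phase
transition between N\'eel order and a gapped singlet state. The
critical exponents take their mean-field values, but the magnon
interaction dies out only logarithmically. The resulting logarithms in
the ordered moment and in the N\'eel temperature have been seen in
quantum Monte Carlo simulations \cite{Qin} and used to analyze
TlCuCl$_3$ under pressure \cite{Scammell}. The uniform susceptibility
$\chi$ is an especially clean probe of this regime. It is the response
of a conserved quantity, so it contains no unknown normalization of
the order parameter \cite{CSY}.

An early candidate for such physics was the ladder compound
LaCuO$_{2.5}$ \cite{Hiroi,Normand}. Troyer, Zhitomirsky and Ueda
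\cite{TZU} located the critical interladder coupling at
$J'\approx0.11J$. In a mean-field approximation they found the
critical susceptibility per spin,
\begin{equation}
\chi(T)=\frac{T^2}{6c_\parallel c_\perp^2},
\label{mf}
\end{equation}
where $c_\parallel$ and $c_\perp$ are the magnon velocities. They
noted that the corrections are only logarithmically small, regarded
them as nonuniversal, and left the $1/N$ corrections as an open
problem.

The low orders have since been studied in several settings. Sachdev
\cite{Sachdev} separated static from nonstatic modes near the upper
critical dimension and treated the response to a uniform field at one
loop. The same quantity is the charge susceptibility of a hot scalar
field, which is known through first order in the coupling from work on
the Higgs sector \cite{BL,BS}. Ferreira, C\^amara and Ramos
\cite{FCR} recently reached second order for a massive field with
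$N=2$, in terms of integrals that they evaluate numerically. Their
fixed-order expansion fails once thermal screening matters, so it does
not reach the critical regime. Their high-temperature series for the
three-loop diagram also stops one order before the term needed below.
We know of no published result for the critical amplitude beyond first
order. In this Letter we complete the second order.

We take the standard description of the transition by an $N$-component
field, with $N=3$ for Heisenberg spins:
\begin{equation}
{\cal L}=\tfrac12(\partial_\tau\phi+\theta{\cal T}\phi)^2
+\tfrac12(\nabla\phi)^2+\tfrac t2\phi^2+\tfrac\lambda4(\phi^2)^2 .
\label{L}
\end{equation}
Here ${\cal T}$ generates rotations in the $(1,2)$ plane and
$h=i\theta$ is the magnetic field, whose coupling is fixed by spin
conservation. The quantum critical point is at $t=0$, and
$\chi=\partial^2F/\partial\theta^2$ at $\theta=0$, with $F$ the free
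energy density. Below $T_N$ we average over the direction of the
ordered moment, as in a powder or a zero-field simulation. We set
$\hbar=k_B=g\mu_B=1$ and scale the velocities to unity. The
susceptibility per spin of the ladder model is then
$\chi/2c_\parallel c_\perp^2$, so Eq.~(\ref{mf}) reads $\chi=T^2/3$.
Operators omitted from Eq.~(\ref{L}) are irrelevant and give
corrections that vanish as powers of $T/J'$. Our results are
asymptotic expansions within this field theory, not rigorous bounds
for the lattice Hamiltonian.

We write $n=N+2$ and $\alpha=\lambda/8\pi^2$. Unless stated otherwise,
$t$ and $\alpha$ are $\overline{\rm MS}$ parameters at the scale
$\Lambda_T=4\pi e^{-\gamma}T$, where $\gamma$ is Euler's constant. The
known flow equation
$d\alpha/d\ln\Lambda=(N+8)\alpha^2-3(3N+14)\alpha^3+\dots$ gives
\begin{equation}
\frac1\alpha+\frac{3(3N+14)}{N+8}\ln\frac1\alpha
=(N+8)\ln\frac{T_0}{T}+O(\alpha).
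\label{run}
\end{equation}
Apart from the velocities, $T_0$ is the only property of the material
that enters at $t=0$. We also use
\begin{equation}
z=\sqrt{\frac{n\alpha}{6}},\qquad
q=1-\gamma+\frac{\zeta'(-1)}{\zeta(-1)}=2.40784\ldots
\end{equation}

We obtain three results. (i) At the quantum critical point
\begin{align}
\frac{3\chi}{T^2}={}&1-3z+12z^2\nonumber\\
&-\Big[\frac{63}{2}+\frac{108}{n}
\Big(\ln2z+\gamma+\frac{q-1}{2}\Big)\Big]z^3\nonumber\\
&+\Big[54-\frac{3\zeta(3)}{2}+\frac{387}{n}
-\frac{27\pi^2(N+8)}{n^2}\Big]z^4\nonumber\\
&+O(z^5\ln^2z).
\label{main}
\end{align}
(ii) At the N\'eel temperature the half-integer powers of $\alpha$
drop out, and Eq.~(\ref{neel}) gives $\chi(T_N)$ through order
$\alpha^2$. (iii) The curve $\chi(T)$ of a nearly critical ordered
magnet has a universal limiting shape with a kink at $T_N$,
Eqs.~(\ref{above}) and (\ref{below}). We first separate the thermal
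and static scales, then compute the two contributions in turn, and
finally apply the result to each regime.

The separation is the usual dimensional reduction
\cite{BN,Sachdev}. We count $t$ as of order $\alpha T^2$. Integrating
out the scale $2\pi T$ leaves a field-independent ``hard'' term and a
three-dimensional theory of the static field,
\begin{equation}
{\cal L}_3=\tfrac12(\nabla\varphi)^2+\tfrac12m^2\varphi^2
+\tfrac14\lambda_3(\varphi^2)^2
+\tfrac12\sum_a\delta m_a^2\varphi_a^2 .
\label{L3}
\end{equation}
Reflection of $\tau$ reverses $\theta$ and leaves $\varphi$ unchanged,
so the shifts $\delta m_a^2$ start at order $\theta^2$. They are
needed only in first-order perturbation theory, where
$\langle\varphi_a^2\rangle=\langle\varphi^2\rangle/N$. Hence
\begin{equation}
\frac{\chi}{T^2}=H+ZE,\quad
Z=\sum_a\frac{\delta m_a^2}{2\theta^2},\quad
E=\frac{2\langle\varphi^2\rangle}{NT},
\label{split}
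\end{equation}
where $\theta^2T^2H/2$ is the hard free energy at order $\theta^2$.
The function $E$ belongs to the classical theory in zero field.

For $T\ge T_N$ we shall find $m/T$ and $E$ to be at most of order
$\alpha^{1/2}$. This fixes the size of the operators left out of
Eq.~(\ref{L3}). The terms $\theta^2(\varphi^2)^2$,
$\theta^2(\nabla\varphi)^2$ and the higher-derivative terms have
coefficients of order $\alpha^2$, and $(\varphi^2)^3$ has one of order
$\alpha^3$. They change $\chi/T^2$ by at most $\alpha^2m^2/T^2$, which
is $O(\alpha^3)$. We therefore need $H$ through order $\alpha^2$ and
$Z$ through order $\alpha$.

The hard quantities follow from diagrams expanded in $t$ and $\theta$
in $d=3-2\epsilon$ space dimensions, with scaleless integrals set to
zero. We keep the renormalization scale $\Lambda$ general for now, and
put $\ell=2\ln(\Lambda/\Lambda_T)$ and $K=(4\pi)^2$. The one-loop
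sum-integrals
$I_k=T\sum_\omega\int_{\bf p}(\omega^2+p^2)^{-k}$ are
\begin{gather}
I_1=\frac{T^2}{12}\big[1+\epsilon(\ell+2q)\big],\nonumber\\
I_2=\frac1K\Big(\frac1\epsilon+\ell\Big),\qquad
I_3=\frac{2\zeta(3)}{K^2T^2},
\label{I}
\end{gather}
to the orders required. The field shifts the Matsubara frequencies of
$\phi_1\pm i\phi_2$ by $\pm\theta$. The momentum integral is
proportional to $|\omega+\theta|^{d-2k}$, and expanding this gives
\begin{equation}
I_k(\theta)=I_k+k(2k+1-d)\,\theta^2I_{k+1}+O(\theta^4).
\label{Itheta}
\end{equation}
Likewise the sum-integral of $\ln[(\omega+\theta)^2+p^2]$ changes by
$(d-1)\theta^2I_1$.

Let $I_{k,a}$ equal $I_k(\theta)$ for $a=1,2$ and $I_k$ otherwise. The
one-loop static mass of component $a$ is
\begin{equation}
\Pi_a=t+\lambda\Big(\sum_bI_{1,b}+2I_{1,a}\Big).
\label{Pi}
\end{equation}
At $\theta=0$ this is $M^2=t+n\lambda I_1$, and we define
\begin{equation}
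y=\frac{M^2}{(2\pi T)^2}=\frac{t}{(2\pi T)^2}+z^2 .
\end{equation}
By Eq.~(\ref{Itheta}),
$I_1(\theta)-I_1=2\epsilon I_2\theta^2\to\theta^2/8\pi^2$. We add to
Eq.~(\ref{Pi}) the tree-level shift $\theta^2$ of the first two
components and sum over $a$. This gives
\begin{equation}
Z=1+n\alpha+O(\alpha^2).
\label{Z}
\end{equation}

The bare parameters are $t_0=t(1+n\lambda/K\epsilon)$ and
$\lambda_0=\lambda[1+(N+8)\lambda/K\epsilon]$. The massless sunset
diagram vanishes at zero momentum \cite{BN}, so the bare static mass
through two loops is
\begin{align}
m_0^2&=t_0+n\lambda_0I_1-n\lambda M^2I_2\nonumber\\
&=M^2\Big(1-\frac{n\alpha\ell}{2}\Big)
+\frac{n\lambda^2T^2}{2K}\Big(\frac1\epsilon+\ell+2q\Big).
\label{m0}
\end{align}
The remaining pole is the mass counterterm of the three-dimensional
theory. At $\Lambda=\Lambda_T$, with $x=m/2\pi T$, we recover the
standard matching relations \cite{BN,Gynther}
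\begin{equation}
x^2=y+nq\alpha^2+O(\alpha^3),\quad
\lambda_3=\lambda T\,[1+O(\alpha^2)].
\label{match}
\end{equation}

Through three loops the hard free energy is the free massless term
plus
\begin{align}
&\frac{t_0}{2}\sum_aI_{1,a}
+\frac{\lambda_0}{4}\Big[\Big(\sum_aI_{1,a}\Big)^2
+2\sum_aI_{1,a}^2\Big]\nonumber\\
&\qquad-\frac14\sum_a\Pi_a^2I_{2,a}+F_B .
\label{Fhard}
\end{align}
The last term is the ``basketball,'' in which four lines join two
vertices. In terms of the matrix propagator ${\cal G}$ it is
\begin{equation}
F_B=-\frac{\lambda^2}{4}\int d\tau\,d^dr\,
\Big\{[{\rm tr}\,{\cal GG}^T]^2+2\,{\rm tr}[({\cal GG}^T)^2]\Big\}.
\end{equation}
Let $G_\pm$ be the propagators with shifted frequencies and $G$ the
unshifted one. The matrix ${\cal GG}^T$ has the eigenvalue $G_+G_-$
twice and $G^2$ otherwise. The $\theta^2$ term of $F_B$ is therefore
$-n\lambda^2\theta^2B$, where $B$ is defined by
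\begin{equation}
\int d\tau\,d^dr\;G^2G_+G_-=B_0+\theta^2B+O(\theta^4).
\label{Bdef}
\end{equation}
Inserting Eq.~(\ref{Itheta}) into Eq.~(\ref{Fhard}) and using the
first line of Eq.~(\ref{m0}), we obtain
\begin{equation}
\tfrac12T^2H=(d-1)I_1+2\epsilon I_2m_0^2-2M^4I_3-n\lambda^2B .
\label{H0}
\end{equation}

It remains to find $B$. We work in coordinate space, following the
idea of Arnold and Zhai \cite{AZ}, which Vuorinen \cite{Vuorinen}
extended to quarks at finite density. We split the integral at a small
spatial radius $r=r_0$.

For $r>r_0$ we may set $d=3$. Put $\rho=2\pi Tr$, $\psi=2\pi T\tau$
and $\nu=\theta/2\pi T$. The $j$th Matsubara mode of $G_\pm$ is
$(T/4\pi r)e^{-|j\pm\nu|\rho+ij\psi}$. For $j=0$ the hard expansion is
the expansion of $1/(p^2+\theta^2)$ in powers of $\theta^2$, which
replaces $e^{-|\nu|\rho}$ by $\cosh\nu\rho$. The odd powers of $|\nu|$
belong to the static theory. Summing the geometric series gives
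\begin{gather}
G_\pm=\frac{T}{4\pi r}\,(P\cosh\nu\rho\mp iQ\sinh\nu\rho),\\
P=\frac{\sinh\rho}{\cosh\rho-\cos\psi},\quad
Q=\frac{\sin\psi}{\cosh\rho-\cos\psi}.\nonumber
\end{gather}
With $C=\coth\rho$ one has $P^2+Q^2=2CP-1$, and so
\begin{equation}
G_+G_-=G^2+\Big(\frac{T}{4\pi r}\Big)^2(2CP-1)\sinh^2\nu\rho .
\end{equation}
The average of $P^{k+1}$ over $\psi$ is the $k$th Legendre polynomial
in $C$. Thus $P^2(2CP-1)$ averages to $3C^3-2C$, which is the
derivative of $\ln\sinh\rho-\frac32C^2$. The factor $\rho^2$ from
$\sinh^2\nu\rho$ cancels the $1/\rho^2$ left by the propagators and
the measure, and the radial integral is elementary:
\begin{align}
B_>&=\frac{2T^2}{K^2}\int_{\rho_0}^\infty d\rho\,(3C^3-2C)\nonumber\\
&=\frac{T^2}{K^2}\Big[\frac{3}{\rho_0^2}-2\ln2\rho_0-1\Big].
\label{Bout}
\end{align}
Here $\rho_0=2\pi Tr_0$. We have dropped terms that vanish with
$\rho_0$, and the scaleless linear divergence at infinity.

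For $r<r_0$ we keep $d=3-2\epsilon$. The product $G_+G_-$ is unchanged
if $G_\pm$ is multiplied by $e^{\pm i\theta\tau}$. The result is the
zero-temperature propagator
\begin{equation}
\Delta=\Big(\frac{\Lambda^2e^\gamma}{4\pi}\Big)^{\epsilon}
\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}(\tau^2+r^2)^{1-\epsilon}}
\end{equation}
plus a function that is harmonic near the origin. (The measure carries
the inverse of the first factor in $\Delta$.) Hence
\begin{equation}
e^{\pm i\theta\tau}G_\pm=\Delta+I_1(\theta)\pm ia\tau
+f\Big(\tau^2-\frac{r^2}{d}\Big)+\dots
\label{short}
\end{equation}
The coefficient $a$ cancels from all singular terms of the product.
The coefficient $f$ follows from two $\tau$ derivatives:
\begin{align}
f(\theta)&=-\frac T2\sum_\omega\int_{\bf p}
\frac{(\omega+\theta)^2}{(\omega+\theta)^2+p^2}\nonumber\\
&=f(0)-\frac{d(d-1)}{4}\,\theta^2I_1
\;\to\;\frac{\pi^2T^4}{60}-\frac{\theta^2T^2}{8}.
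\end{align}

Three kinds of terms survive at order $\theta^2$ as $r_0\to0$. In each
the $\tau$ integral may be extended to the whole axis. The first is
$2\Delta^3[I_1(\theta)-I_1]$. It gives a pure power,
$-3\theta^2T^2/K^2\rho_0^2$, which cancels the first term of
Eq.~(\ref{Bout}). The other two involve
\begin{align}
J_1&=\int_{r<r_0}\!\Delta^2
=\frac1K\Big(\frac1\epsilon+2\ln\Lambda r_0+2\gamma\Big),\\
J_2&=\int_{r<r_0}\!\Delta^3\Big(\tau^2-\frac{r^2}{d}\Big)
=\frac{2}{3K^2}.
\end{align}
Both follow from
$\int d\tau(\tau^2+r^2)^{-s}=\sqrt\pi\,r^{1-2s}\Gamma(s-\frac12)/\Gamma(s)$,
in which an extra $\tau^2$ supplies a factor $r^2/(2s-3)$. In $J_2$
the small factor $1/(3-6\epsilon)-1/d\simeq4\epsilon/9$ meets the
radial pole $1/4\epsilon$ and leaves a finite result.

The integral $J_1$ multiplies the sum over the six pairs of lines,
$I_1(\theta)^2+4I_1(\theta)I_1+I_1^2$, whose $\theta^2$ coefficient is
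$12\epsilon I_1I_2$. The integral $J_2$ multiplies $2f(\theta)+2f(0)$.
Apart from the power term, the inner region thus gives
\begin{align}
B_<&=12\epsilon I_1I_2J_1-\tfrac14T^2J_2\nonumber\\
&=\frac{T^2}{K^2}\Big[\frac1\epsilon+2\ell+2q
+2\ln\Lambda r_0+2\gamma-\frac16\Big].
\end{align}
The cutoff cancels against Eq.~(\ref{Bout}), and we arrive at
\begin{equation}
B=\frac{T^2}{K^2}\Big(\frac1\epsilon+3\ell+2q-\frac76\Big).
\label{B}
\end{equation}

The method can be tested at $\theta=0$. There the inner region gives
$6I_1^2J_1+4f(0)J_2$. The outer region gives
$(T^4/2K)\int d\rho\,\rho^{-2}(C+\frac54C'')$, which is evaluated by
expanding $C$ in powers of $e^{-2\rho}$. Their sum is
\begin{align}
B_0=\frac{T^4}{144K}\Big[&\frac6\epsilon+36\ln\frac{\Lambda}{4\pi T}
+\frac{182}{5}\nonumber\\
&+48\frac{\zeta'(-1)}{\zeta(-1)}-12\frac{\zeta'(-3)}{\zeta(-3)}\Big],
\end{align}
which is the value found in Ref.~\cite{AZ}.

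We now insert Eqs.~(\ref{m0}) and (\ref{B}) into Eq.~(\ref{H0}). The
poles cancel, as does the constant $q$, leaving
\begin{align}
H={}&\frac13+y\Big(1-\frac{n\alpha\ell}{2}\Big)
-\frac{\zeta(3)}{2}y^2\nonumber\\
&+n\alpha^2\Big(\frac{7}{12}-\frac\ell2\Big)+O(\alpha^3).
\label{H}
\end{align}
Since $dy/d\ln\Lambda=n\alpha y+n\alpha^2$, this is independent of
$\Lambda$ to the stated order. For $N=4$ its first-order part agrees
with Ref.~\cite{BS}. Setting $\ell=0$, we obtain the formula from
which our results follow:
\begin{equation}
\frac{\chi}{T^2}=\frac13+y-\frac{\zeta(3)}{2}y^2
+\frac{7n}{12}\alpha^2+(1+n\alpha)E .
\label{master}
\end{equation}
For $T\ge T_N$ its error is $O(\alpha^3)+O(\alpha^2E)$, provided that
$E$ is evaluated with the exact $m^2$ and $\lambda_3$. No expansion of
$E$ has been made, so the formula also holds in the classical critical
region.

Outside that region $E$ can be found by perturbation theory. With
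$u=\lambda_3/4\pi$, the free energy of the static theory through four
loops is \cite{BN,Gynther}
\begin{align}
\frac{4\pi F_3}{N}={}&-\frac{m^3}{3}+\frac n4um^2
+nu^2m\Big(\ln\frac{\Lambda}{4m}+\frac32-\frac n8\Big)\nonumber\\
&+nu^3\Big(\frac{(N+8)\pi^2}{24}-\frac n2\Big)\ln\frac\Lambda m ,
\label{F3}
\end{align}
up to a term independent of $m$. Only the logarithm of the four-loop
term is needed, and it is easily checked. The ring of three bubbles
has weight $Nn(N+8)\lambda_3^3/6$, and each bubble tends to $1/8p$ at
large momentum. This gives the $\pi^2$ term. The other term comes from
the tadpole shift $m\to m-nu/2$ in the three-loop logarithm.

Using $\langle\varphi^2\rangle=2\,\partial F_3/\partial m^2$,
$u=2\pi T\alpha$ and $\Lambda=\Lambda_T$, we find
\begin{align}
E={}&-x+\frac{n\alpha}{2}
-\frac{n\alpha^2}{x}\Big(\ln2x+\gamma-\frac12+\frac n8\Big)\nonumber\\
&-\frac{n\alpha^3}{x^2}\Big(\frac{(N+8)\pi^2}{24}-\frac n2\Big)
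+O\Big(\frac{\alpha^4\ln^2x}{x^3}\Big).
\label{E}
\end{align}
Equations (\ref{match}), (\ref{master}) and (\ref{E}) describe the
quantum critical region for either sign of $t$.

At $t=0$ we have $y=z^2$, $\alpha=6z^2/n$ and
$x=z+18qz^3/n+O(z^5)$. The terms of $\chi/T^2$ are then, order by
order,
\begin{align*}
z^1:&\quad -1,\\
z^2:&\quad 1+3,\\
z^3:&\quad -6-\frac92
-\frac{36}{n}\Big(\ln2z+\gamma+\frac{q-1}{2}\Big),\\
z^4:&\quad -\frac{\zeta(3)}{2}+\frac{21}{n}+18
+\frac{108}{n}-\frac{9\pi^2(N+8)}{n^2}.
\end{align*}
This is Eq.~(\ref{main}).

The limit $N\to\infty$ provides an independent check. There the free
energy is stationary in the self-consistent mass $2\pi T\bar x$, so
$\chi$ is that of a free gas,
$\chi/T^2=\frac13-\bar x+\bar x^2-\frac12\zeta(3)\bar x^4+\dots$ The
gap equation $\bar x^2=z^2(1-6\bar x)+O(z^6)$ gives
$\bar x=z-3z^2+\frac92z^3+O(z^5)$. Substitution reproduces all four
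coefficients of Eq.~(\ref{main}) at $n=\infty$.

Equation (\ref{main}) answers the question left in Ref.~\cite{TZU}. As
one expects at the upper critical dimension, the limiting amplitude
(\ref{mf}) is the same for every $N$. The dependence on $N$ first
appears in the correction $3z\simeq[3(N+2)/2(N+8)\ln(T_0/T)]^{1/2}$,
and the whole series is a universal function of $T/T_0$. For
Heisenberg spins $z^2=5\alpha/6$, and the susceptibility per spin is
\begin{align}
\frac{T^2}{6c_\parallel c_\perp^2}\big[&1-3z+12z^2
-(74.14+21.6\ln z)z^3\nonumber\\
&+12.35z^4+\dots\big].
\label{N3}
\end{align}
At $\alpha=0.01$ the four corrections are $-0.274$, $0.100$, $-0.017$
and $0.001$, so the amplitude is 19\% below its mean-field value. The
last coefficient is small through a cancellation and should not be
read as an error estimate.

Next we turn to the N\'eel point of a nearly critical ordered system.
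Here $x\sim\alpha$ and the series (\ref{E}) fails, but dimensional
analysis fixes the static theory up to two pure numbers. These are the
constants that determine the condensation temperature of a dilute Bose
gas \cite{AM,AMT}. In the conventions of Kastening \cite{Kastening},
the transition occurs at
\begin{equation}
m^2\big|_{\Lambda=n\lambda_3/2}=36nR_N\lambda_3^2,\quad
\langle\varphi^2\rangle=6N\kappa_N\lambda_3 .
\end{equation}
That paper tabulates seven-loop estimates of $R_N$ and $\kappa_N$ for
$N\le4$, which agree with Monte Carlo values where these exist. In
particular $\kappa_3=-6.46(48)\times10^{-4}$. Thus $E=-b_N\alpha$,
with $b_N=-96\pi^2\kappa_N$ and $b_3=0.61(5)$.

The static mass obeys $dm^2/d\ln\Lambda=2n\lambda_3^2/K$ exactly.
Running it to $\Lambda_T$ and using Eq.~(\ref{match}), we find that
the transition lies at $y=nw\alpha^2+O(\alpha^3)$, where
\begin{equation}
w=576\pi^2R_N-2\gamma-q-2\ln(\pi n\alpha).
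\label{w}
\end{equation}
Equation (\ref{master}) now gives
\begin{equation}
\frac{\chi(T_N)}{T_N^2}=\frac13-b_N\alpha
+n\alpha^2\Big(w+\frac{7}{12}-b_N\Big)+O(\alpha^3).
\label{neel}
\end{equation}
The mean-field law is therefore much more accurate on the N\'eel line
than above the quantum critical point. For $N=3$ and $\alpha=0.01$ its
first correction is 2\%, against 27\% in Eq.~(\ref{N3}).

The value at $T_N$ can be compared with the ground state. A fraction
$2/N$ of the generators is broken, and each has a susceptibility equal
to the stiffness $\rho_s$. Hence $\chi(0)=2\rho_s/N$. The one-loop
effective potential gives the squared condensate
$(|t|/\lambda)\{1+3\alpha[1-\ln(2|t|/\Lambda^2)]\}$. The
magnon--amplitude-mode loop multiplies the gradient term by
$1+\alpha/2$. Therefore
\begin{equation}
\rho_s=\frac{|t|}{\lambda}
\Big[1+\alpha\Big(\frac72-3\ln\frac{2|t|}{\Lambda^2}\Big)\Big].
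\end{equation}
We evaluate this at the scale $\Lambda_T$ belonging to $T=T_N$, where
$|t|/\lambda=(nT_N^2/12)(1-6w\alpha)$. At leading order this is the
known relation between $T_N$ and the ordered moment
\cite{Sachdev,Oitmaa}. Combining it with Eq.~(\ref{neel}), we obtain
\begin{align}
\frac{\chi(T_N)}{\chi(0)}=\frac{2N}{n}\Big[&1+\alpha\Big(6w-3b_N
-\frac72+6\gamma\nonumber\\
&+3\ln\frac{n\alpha}{12}\Big)+O(\alpha^2\ln^2\alpha)\Big].
\label{ratio}
\end{align}
For Heisenberg spins the ratio tends to $6/5$, although only
logarithmically in $T_N$.

Finally we consider the shape of the curve at fixed $T/T_N$. To
leading order $x^2=z^2(1-T_N^2/T^2)$. For $m^2<0$ the tree and
one-loop terms of the static free energy are
$F_3=-m^4/4\lambda_3-(-2m^2)^{3/2}/12\pi$. They give
$E=-x^2/N\alpha+(2/N)(-2x^2)^{1/2}$. Now $E$ is of order unity, but
the terms omitted from Eq.~(\ref{master}) are still $O(\alpha^2)$. Up
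to relative corrections $O(\alpha\ln\alpha)$, we find for $T>T_N$
\begin{equation}
\chi=\frac{T^2}{3}-zT\sqrt{T^2-T_N^2},
\label{above}
\end{equation}
and for $T<T_N$
\begin{equation}
\chi=\frac{nT_N^2+(N-2)T^2}{6N}
+\frac{2^{3/2}}{N}\,zT\sqrt{T_N^2-T^2}.
\label{below}
\end{equation}
For $N=3$ and $z\to0$ these become $T^2/3$ and $(5T_N^2+T^2)/18$. The
slope thus rises sixfold across the transition. The kink is rounded in
a window of relative width of order $\alpha$. Inside it,
Eq.~(\ref{master}) shows that $\chi$ has the singularity of the energy
of the classical Heisenberg model.

In Ref.~\cite{TZU} no anomaly was seen at $T_N$, and the data on
LaCuO$_{2.5}$ were fitted with a single $T^2$ term through the
transition. Equation (\ref{below}) shows that this form cannot hold
arbitrarily close to the quantum critical point. There the $T^2$
coefficient below $T_N$ is one sixth of the coefficient above it. In
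LaCuO$_{2.5}$ itself $T_N\approx110$~K is comparable to $J'$, so
corrections in $T/J'$ are not small, and we have not attempted a new
fit. The dimerized models of Ref.~\cite{Qin}, whose interdimer
couplings are closer to isotropic, offer a better test. Once the
velocities are known, a single scale $T_0$ should account for
$\chi(T)$ at the critical coupling and for $\chi(T_N)$ along the
N\'eel line.

\end{document}
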